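\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{On words whose values detect nilpotency of the verbal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite groups, profinite groups, multilinear commutators, orders of products}
\subjclass[2020]{Primary 20F12; Secondary 20D20, 20E18}

\begin{document}
\begin{abstract}
Given a group-word $w$ and a prime $p$, a group is said to satisfy $P(w,p)$ if $p$ divides the order of $xy$ whenever $x$ is a $w$-value of order prime to $p$ and $y$ is a $w$-value of order divisible by $p$. Problem 21.35 of the Kourovka Notebook asks whether, for a multilinear commutator word $w$, this condition on a finite group $G$ forces the verbal subgroup $w(G)$ to be $p$-nilpotent. We show that it does. We also confirm a conjecture of Bastos, Monetta and Shumyatsky: $w(G)$ is nilpotent if and only if $|xy|=|x||y|$ for all $w$-values $x,y$ of coprime orders. These criteria were known for the lower central words and, in soluble groups, for the derived words. Both are proved here for arbitrary profinite groups.
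\end{abstract}

\maketitle

\section{Introduction}
For a group-word $w$ and a group $G$ we denote by $G_w$ the set of values taken by $w$ on $G$, and by $w(G)$ the verbal subgroup $\langle G_w\rangle$. Baumslag and Wiegold \cite{BW} observed that a finite group is nilpotent as soon as $|xy|=|x||y|$ for all elements $x,y$ of coprime orders. Bastos and Shumyatsky \cite{BS} showed that imposing this equality on commutators alone makes the derived subgroup nilpotent. No such statement can hold for all words: the nontrivial values of $x^{15}$ in $A_5$ are all involutions, and they generate $A_5$. The natural candidates are the multilinear commutator words, which are built by nesting commutators without repeating a variable. Bastos, Monetta and Shumyatsky \cite{BMS} proved the criterion for the lower central words $\gamma_k$ and conjectured it for all multilinear commutators. Later da Silva Alves and Shumyatsky \cite{SS} obtained it for the derived words $\delta_k$ in soluble groups.

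Contreras Rojas, Grazian and Monetta \cite{CGM} introduced a version for a single prime $p$. A group $G$ satisfies $P(w,p)$ if $p$ divides $|xy|$ whenever $x,y\in G_w$, the order of $x$ is prime to $p$, and the order of $y$ is divisible by $p$. They proved that for a finite group $G$ this is equivalent to $p$-nilpotency of $w(G)$ when $w=\gamma_k$, and also when $w=\delta_k$ and $G$ is soluble. Whether the same is true for every multilinear commutator word is Problem 21.35 in the Kourovka Notebook \cite{kour}. Our first theorem solves this problem.

\begin{theorem}\label{T1}
Let $w$ be a multilinear commutator word, $p$ a prime and $G$ a finite group. Then $w(G)$ is $p$-nilpotent if and only if $G$ satisfies $P(w,p)$.
\end{theorem}

The conjecture from \cite{BMS} does not follow formally from Theorem \ref{T1}, because its hypothesis concerns only values of coprime orders. We prove it in a sharper form. With $w$ fixed, call $(x,y)$ a \emph{$p$-pair} if $x$ and $y$ are $w$-values, $x$ is a $p'$-element, $y$ is a nontrivial $p$-element, and $xy$ is conjugate to $x$.

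\begin{theorem}\label{T2}
Let $w$ be a multilinear commutator word and $G$ a finite group. Then $w(G)$ is nilpotent if and only if $|xy|=|x||y|$ for all $w$-values $x,y$ of coprime orders. Moreover, if $w(G)$ is not nilpotent, then $G$ contains a $p$-pair for some prime $p$.
\end{theorem}

The conditions on orders make sense in a profinite group, where orders are supernatural numbers. In that setting $w(G)$ stands for the closed subgroup generated by $G_w$, and a profinite group is called $p$-nilpotent if all its finite continuous quotients are. Although the conditions are not visibly inherited by quotients, our arguments cover this case as well.

\begin{theorem}\label{T3}
Theorems \ref{T1} and \ref{T2} hold for profinite groups, with ``pronilpotent'' in place of ``nilpotent''.
\end{theorem}

Recall that $\gamma_k=[x_1,\ldots,x_k]$, while $\delta_0=x_1$ and $\delta_{k+1}$ is the commutator of two copies of $\delta_k$ in disjoint sets of variables.

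One step of the proofs resembles the method used by Acciarri and Shumyatsky \cite{AS} to study conciseness. Those authors take an abelian normal subgroup $A$ of a perfect group $G$ and carry an element of $[A,G]$ through the word $w$, one commutation at a time. Each step is an endomorphism of $A$, so the process ends with entire cyclic subgroups made of $w$-values. Together with the work of Fern\'andez-Alcober and Morigi \cite{FM} on soluble groups, this gives them control over the orders of elements in $w(G)$. We run a similar induction along the word, but instead of cyclic subgroups we keep track of quotients of two $A$-conjugates of a fixed element $x$. In this form it works for nonabelian $A$, and it produces $p$-pairs. The use of such pairs to violate a condition on orders goes back to \cite{BS,BMS}.

The induction needs a $w$-value $x$ of $p'$-order to start from. This is a real difficulty, since a power of a $w$-value need not be a $w$-value, and the focal subgroup theorem for multilinear commutators \cite{AFS} supplies only powers of values. We overcome it in Proposition \ref{insoluble}, by solving commutator equations in extensions of $p$-groups by minimal simple groups. Our proofs rely on Thompson's list of these groups \cite{thompson} and on the solution of Ore's conjecture \cite{LOST}. We do not know whether the classification of finite simple groups can be avoided.

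Throughout, $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, and longer commutators are left-normed.

\section{Preliminaries}
All groups in this section are finite. We use without reference the Schur--Zassenhaus theorem, the Frattini argument and the basic facts on coprime action (see \cite{gor}). We also need some standard properties of the Frattini subgroup \cite[Chapter III]{huppert}. If $M$ is a minimal supplement to a normal subgroup $D$, then $M\cap D\leq\Phi(M)$. A normal subgroup of $G$ whose image in $G/\Phi(G)$ is nilpotent is itself nilpotent. Finally, $F(G)\not\leq\Phi(G)$ if $G$ is soluble and nontrivial.

A multilinear commutator $w$ is either a variable or has the form $[w_1,w_2]$, where $w_1,w_2$ are multilinear commutators in disjoint variables. In the latter case $w(G)=[w_1(G),w_2(G)]$. Our first lemma is well known; compare \cite{TS} and \cite[Section 2]{KS}.

\begin{lemma}\label{marginal}
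Let $w$ be a multilinear commutator in $k$ variables and $N$ a normal subgroup of $G$. Put $R=\langle N\cap G_w\rangle$. Then
$$w(g_1n_1,\ldots,g_kn_k)\in w(g_1,\ldots,g_k)R$$
for all $g_i\in G$ and $n_i\in N$. In particular, $[N,w(G)]\leq R$.
\end{lemma}
\begin{proof}
For $k=1$ we have $R=N$. Let $w=[w_1,w_2]$ and put $R_i=\langle N\cap G_{w_i}\rangle$. The commutator of a $w_1$-value and a $w_2$-value belongs to $R$ if one of the two lies in $N$. So, modulo $R$, the subgroup $R_1$ centralizes $w_2(G)$ and $R_2$ centralizes $w_1(G)$. It follows that $[a_1r_1,a_2r_2]\in[a_1,a_2]R$ for all $a_i\in w_i(G)$ and $r_i\in R_i$, and the first claim holds by induction. For the second, take $n\in N$ and $n_i=[g_i,n]$.
\end{proof}

For the derived words the next fact is contained in \cite{SS}.

\begin{lemma}\label{primepower}
If $G$ is soluble and $w$ is a multilinear commutator, then $w(G)$ is generated by $w$-values of prime-power order.
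\end{lemma}
\begin{proof}
Suppose that $G\neq1$, and choose a prime $q$ such that $N=O_q(G)$ is not contained in $\Phi(G)$. Then $G=MN$ for a proper subgroup $M$. Lemma \ref{marginal} gives $w(G)=w(M)\langle N\cap G_w\rangle$, and we finish by induction on $|G|$.
\end{proof}

We will need an abelian normal subgroup generated by $w$-values, like the lowest term of the series constructed in \cite{FM,AS}, but one which is itself a verbal subgroup. The idea of enlarging the word for this purpose is taken from \cite{FM}.

\begin{lemma}\label{abelian}
Let $H$ be a soluble group and $w$ a multilinear commutator with $w(H)\neq1$. There is a multilinear commutator $u$ such that $u(H)$ is abelian and nontrivial, and in every group all $u$-values are $w$-values.
\end{lemma}
\begin{proof}
Let $w$ involve $k$ variables. For normal subgroups $N_1,\ldots,N_k$ of $H$, write $w(N_1,\ldots,N_k)$ for their iterated commutator subgroup, bracketed as in $w$. For any normal subgroup $C$, the Three Subgroups Lemma and induction on $k$ give
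$$[w(N_1,\ldots,N_k),C]\leq\prod_{i=1}^k w(N_1,\ldots,[N_i,C],\ldots,N_k).$$
Choose $j_1,\ldots,j_k\geq0$ with the largest possible sum such that
$$U=w(H^{(j_1)},\ldots,H^{(j_k)})\neq1,$$
and let $j$ be the greatest of the $j_i$. Since $[H^{(j_i)},H^{(j)}]\leq H^{(j_i+1)}$, the above inclusion shows that $[U,H^{(j)}]=1$. But $U\leq H^{(j)}$, so $U$ is abelian. Now take $u=w(\delta_{j_1},\ldots,\delta_{j_k})$, with the derived words written in disjoint variables. Then $u(H)=U$.
\end{proof}

By repeatedly splitting the left-hand entry, any multilinear commutator can be written as
\begin{equation}\label{form}
w=[x_1,w_1,\ldots,w_m],
\end{equation}
where $m\geq0$ and the $w_i$ are multilinear commutators. Note that $w(G)\leq w_i(G)$ for each $i$. The following lemma is our variant of \cite[Lemma 2.2]{AS}.

\begin{lemma}\label{push}
Let $w$ be as in \eqref{form}. Let $B\leq A$ be normal subgroups of $G$ with $V=A/B$ abelian, and let $x\in G$ act nontrivially on $V$. Suppose that for each $i\leq m$ and each nontrivial $v\in[V,x]$ there is a $w_i$-value $c$ such that $v^c\neq v$ and $[x,c]$ centralizes $A$. Then there are $A$-conjugates $g,h$ of $x$ such that $g^{-1}h$ is a $w$-value lying in $A\setminus B$.
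\end{lemma}
\begin{proof}
Let $Y$ be the set of all $g^{-1}h$, where $g,h$ are $A$-conjugates of $x$. As $(x^a)^{-1}x^b=[x,a]^{-1}[x,b]$, the set $Y$ lies in $A$ and its image in $V$ is $[V,x]$. This settles the case $m=0$.

Let $m\geq1$. By induction some $y=g^{-1}h\in Y\setminus B$ is a value of the word $[x_1,w_1,\ldots,w_{m-1}]$. Write $g=x^a$ and $h=g^b$ with $a,b\in A$, so that $y=[g,b]$. Choose $c$ as in the hypothesis for $i=m$ and $v=yB$, and put $d=c^a$. Then $d$ is a $w_m$-value which acts on $V$ in the same way as $c$. Further, $[g,d]=[x,c]^a$ centralizes $A$, so $g^d$ and $g$ induce the same automorphism of $A$. Therefore $y^d=[g^d,b^d]=[g,b^d]$, and
$$[y,d]=h^{-1}g\cdot g^{-1}g^{b^d}=h^{-1}g^{b^d}\in Y.$$
This element is a $w$-value, and its image $v^{-1}v^c$ in $V$ is nontrivial.
\end{proof}

We now turn to insoluble groups. An element will be called a \emph{$\delta_\infty$-value} if it is a $\delta_k$-value for every $k$. For large $k$ the word $\delta_k$ can be obtained from a given multilinear commutator $w$ by substituting derived words for the variables. Hence a $\delta_\infty$-value is a value of every multilinear commutator. The sets $G_{\delta_k}$ decrease and so eventually become constant. It follows that a $\delta_\infty$-value of a quotient of $G$ is the image of a $\delta_\infty$-value of $G$. By the theorem of Liebeck, O'Brien, Shalev and Tiep \cite{LOST}, every element of a nonabelian finite simple group is a commutator, and is therefore a $\delta_\infty$-value.

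The next lemma solves an equation one chief factor at a time, which is a familiar technique (see for instance \cite{segal}, and \cite{GT} for lifting problems with prescribed orders). The point here is that an error in $C_P(t)$ is allowed. It does no harm, because $[t,cg]=[t,g]$ whenever $c$ commutes with $t$. Abelian chief factors are written additively.

\begin{lemma}\label{lift}
Let $P$ be a normal $p$-subgroup of $G$ and $t\in G$ a $p'$-element. Let $g,g_1,\ldots,g_n\in G$ satisfy $g_1\cdots g_n\in Pg$, and put $L=\langle g_1,\ldots,g_n\rangle$. Suppose that
$$V=C_V(t)+[V,L]$$
for every chief factor $V$ of $G$ below $P$. Then there are $a_1,\ldots,a_n\in P$ such that $g_1^{a_1}\cdots g_n^{a_n}\in C_P(t)g$.
\end{lemma}
\begin{proof}
We use induction on $|P|$, the case $P=1$ being trivial. Let $V\leq P$ be a minimal normal subgroup of $G$. Since $P$ centralizes all chief factors of $G$, the hypothesis is not affected if the $g_i$ are replaced by $P$-conjugates. We have $C_{P/V}(t)=C_P(t)V/V$, so by induction we may assume that $g_1\cdots g_n=vcg$ with $v\in V$ and $c\in C_P(t)$.

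Put $h_i=(g_1\cdots g_{i-1})g_i(g_1\cdots g_{i-1})^{-1}$. The $V$-conjugates of $g_i$ form the coset $[V,g_i]g_i$. Thus, by replacing each $g_i$ with a suitable $V$-conjugate, we can multiply $g_1\cdots g_n$ on the left by any element of $\sum_i[V,h_i]$. This sum is $[V,L]$, because the $h_i$ generate $L$. So we can arrange that $v\in C_V(t)$, which proves the lemma.
\end{proof}

In the next two lemmas $P$ is a normal $p$-subgroup of $G$ such that $S=G/P$ is a nonabelian simple group. Every $p'$-subgroup $K$ of $S$ is the image of a $p'$-subgroup $\widetilde K$ of $G$, unique up to conjugation by $P$, and $N_G(\widetilde K)$ maps onto $N_S(K)$. In particular, two $p'$-elements of $G$ with the same image in $S$ are conjugate.

\begin{lemma}\label{noncyclic}
Suppose that $S$ has a noncyclic elementary abelian $r$-subgroup $K$, where $r\neq p$, and an element $b\in N_S(K)$ such that $\langle b\rangle$ is transitive on the subgroups of order $r$ in $K$. Then all elements of $\widetilde K$ are $\delta_\infty$-values.
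\end{lemma}
\begin{proof}
Lift $b$ to an element $g\in N_G(\widetilde K)$, and also to a $\delta_\infty$-value $g_1$ of $G$. Let $1\neq t\in\widetilde K$ and let $V$ be a chief factor of $G$ below $P$. Since $K$ is noncyclic, $V$ is the sum of the centralizers of the nontrivial elements of $K$. Each of these has the form $C_V(t)^{b^i}$, and so lies in $C_V(t)+[V,b]$. Lemma \ref{lift} with $n=1$ now shows that a conjugate $h$ of $g_1$ belongs to $C_P(t)g$. Thus $[t,g]=[t,h]$, and this is a $\delta_{k+1}$-value whenever $t$ is a $\delta_k$-value.

The element $b$ fixes no nontrivial element of $K$, so the map $t\mapsto[t,g]$ is a bijection of $\widetilde K$. The result follows by induction on $k$.
\end{proof}

When no noncyclic subgroup is available, we let two normal subsets of $S$ reproduce each other under commutation.

\begin{lemma}\label{twosets}
Let $\mathcal C$ and $\mathcal K$ be normal subsets of $S$, where $\mathcal C$ consists of $p'$-elements. Assume the following.
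\begin{itemize}
\item[(a)] Every element of $\mathcal C$ has the form $[s,b]$, where $s\in\mathcal C$ and $b\in\mathcal K$ normalizes $\langle s\rangle$.
\item[(b)] Every element of $\mathcal K$ has the form $[s,b]$, where $s\in\mathcal C$, $b\in\mathcal K$, and the subgroup $L=\langle s,s^b\rangle$ satisfies $V=C_V(z)+[V,L]$ for all $z\in\mathcal C$ and all irreducible $\mathbb F_pS$-modules $V$.
\end{itemize}
Then every $p'$-element of $G$ with image in $\mathcal C$ is a $\delta_\infty$-value.
\end{lemma}
\begin{proof}
Let $X$ be the set of $p'$-elements of $G$ with image in $\mathcal C$, and let $Y$ be the full preimage of $\mathcal K$. We show by induction on $k$ that all elements of $X$, and all commutators $[t,g]$ with $t\in X$ and $g\in Y$, are $\delta_k$-values. For $k=0$ this is clear. Assume that it holds for some $k$.

Let $t\in X$ and $g\in Y$. Write the image of $g$ as $[s,b]$ according to (b), and lift $s$ and $b$ to $t_1\in X$ and $f\in Y$. Applied to the elements $t_1^{-1}$ and $t_1^f$, Lemma \ref{lift} provides $a_1,a_2\in P$ such that
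$$h=(t_1^{a_1})^{-1}t_1^{fa_2}\in C_P(t)g.$$
Now $h=[t_1^{a_1},a_1^{-1}fa_2]$ is a $\delta_k$-value by the inductive hypothesis, and so is $t$. Hence $[t,g]=[t,h]$ is a $\delta_{k+1}$-value.

Next, given $t\in X$, write its image as $[s,b]$ according to (a). Lift $s$ to $t_1\in X$, and lift $b$ to an element $f$ normalizing $\langle t_1\rangle$. Then $[t_1,f]$ is a $p'$-element with the same image as $t$, and so is conjugate to $t$. By the previous paragraph it is a $\delta_{k+1}$-value. This completes the induction.
\end{proof}

Observe that the requirement on $L$ in (b) holds automatically if $L=S$. We can now produce the values from which the induction of Lemma \ref{push} starts in the insoluble case.

\begin{proposition}\label{insoluble}
Let $p$ be a prime and $D$ a normal subgroup of $G$ such that $G/D$ is insoluble. Then $G\setminus D$ contains a $\delta_\infty$-value of $p'$-order.
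\end{proposition}
\begin{proof}
Arguing by induction on $|G|$, we may assume that every proper subgroup of $G$ has soluble image in $G/D$. Then $D\leq\Phi(G)$, and all proper subgroups of $G$ are soluble. Let $P$ be a maximal normal subgroup containing $D$. As $G$ is insoluble, $P$ has no proper supplement. Thus $P$ is nilpotent and $S=G/P$ is a minimal simple group. We may replace $D$ by $P$. If $O_{p'}(P)\neq1$, we apply induction to $G/O_{p'}(P)$ and lift the resulting element to a $\delta_\infty$-value of $G$, which again has $p'$-order. So assume that $P$ is a $p$-group.

By \cite{thompson}, $S$ is one of the following groups:
\begin{itemize}
\item $\mathrm{SL}_2(2^r)$, with $r$ a prime;
\item $\mathrm{PSL}_2(3^r)$ or $\mathrm{Sz}(2^r)$, with $r$ an odd prime;
\item $\mathrm{PSL}_2(\ell)$, for certain primes $\ell\geq7$;
\item $\mathrm{SL}_3(3)$.
\end{itemize}

Suppose that $p$ is odd. In $\mathrm{SL}_2(q)$ and $\mathrm{Sz}(q)$, with $q=2^r$, the centre of a Sylow $2$-subgroup is elementary abelian of order $q$, and its involutions are permuted transitively by a cyclic group of order $q-1$. The remaining groups contain $A_4$. In all cases Lemma \ref{noncyclic} applies.

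From now on $p=2$. Two of the families are still covered by Lemma \ref{noncyclic}. In $\mathrm{PSL}_2(3^r)$ let $K$ be a Sylow $3$-subgroup, identified with $\mathbb F_{3^r}$. The cyclic diagonal subgroup acts on $K$ by multiplication by the nonzero squares. Since $r$ is odd, $-1$ is not a square, and so the action on subgroups of order $3$ is transitive. In $\mathrm{SL}_3(3)$ let $K$ be the unipotent radical, of order $9$, of a maximal parabolic subgroup, and let $b$ be an element of order $8$ in a Levi complement $\mathrm{GL}_2(3)$. For the other three families we verify the hypotheses of Lemma \ref{twosets}.

\smallskip
\emph{Case 1: $S=\mathrm{PSL}_2(\ell)$.} Let $\mathcal C$ be the set of elements of order $\ell$, and let $\mathcal K$ consist of the images of the matrices in $\mathrm{SL}_2(\ell)$ with trace $17/4$. As $\ell\geq7$, these matrices have distinct eigenvalues $4$ and $1/4$, so $\mathcal K$ is a single conjugacy class. The matrix $\mathrm{diag}(1/4,4)$ acts on the upper unitriangular group by raising to the power $16$, and $16\neq1$ in $\mathbb F_\ell$. This gives (a). To check (b), take
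$$s=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}17/4&-2/3\\3/2&0\end{pmatrix}.$$
The trace of $[s,b]$ is $2+(3/2)^2=17/4$, so both $b$ and $[s,b]$ represent elements of $\mathcal K$. The elements $s$ and $s^b$ lie in different Sylow $\ell$-subgroups and hence generate $\mathrm{SL}_2(\ell)$.

\smallskip
\emph{Case 2: $S=\mathrm{SL}_2(q)$, $q=2^r$.} Let $\mathcal C$ be the set of elements of order $q-1$, and $\mathcal K$ the set of involutions. Every $s\in\mathcal C$ is inverted by an involution $b$, and $[s,b]=s^{-2}$. Since $q-1$ is odd, (a) holds.

Take an involution, let $U$ be the Sylow $2$-subgroup containing it, and choose $s\in\mathcal C\cap N_S(U)$. Then $\langle s\rangle$ is transitive on $U\setminus\{1\}$. So the given involution equals $[s,b]$ for some $1\neq b\in U$, and $L=\langle s,s^b\rangle=N_S(U)$ is the stabilizer of a point $\omega$ of the projective line $\Omega$.

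Let $z\in\mathcal C$, let $V$ be an irreducible $\mathbb F_2S$-module, and suppose that a nonzero linear form $\lambda$ on $V$ vanishes on $C_V(z)+[V,L]$. As $\lambda$ is $L$-invariant, Frobenius reciprocity identifies $V$ with a submodule of the module of functions $\Omega\to\mathbb F_2$, in such a way that $\lambda$ becomes evaluation at $\omega$. The $2$-group $U$ fixes a nonzero function in $V$, and this function is constant on $\Omega\setminus\{\omega\}$. If it is constant on $\Omega$, then it lies in $C_V(z)$ and is nonzero at $\omega$, a contradiction. Otherwise, adding a translate to it, we obtain the characteristic function of a two-point set. By double transitivity $V$ then contains all functions whose support has even size. The group $\langle z\rangle$ has three orbits on $\Omega$, of odd lengths $1,1,q-1$. Consider the union of two of them, one of which contains $\omega$. Its characteristic function lies in $C_V(z)$ and is nonzero at $\omega$, again a contradiction. Thus (b) holds.

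\smallskip
\emph{Case 3: $S=\mathrm{Sz}(q)$, $q=2^r$.} We use the following facts from \cite{suzuki}. The group $S$ has order $q^2(q^2+1)(q-1)$ and acts doubly transitively on $q^2+1$ points, no nontrivial element fixing three points. A point stabilizer is a Frobenius group with kernel of order $q^2$ and cyclic complement of order $q-1$. An element $s$ of order $q-1$ satisfies $C_S(s)=\langle s\rangle$, and $N_S(\langle s\rangle)$ is dihedral of order $2(q-1)$. Since $r$ is prime, a proper subgroup containing $s$ lies in this normalizer or in a point stabilizer. The nontrivial irreducible characters not vanishing at $s$ are the Steinberg character, of degree $q^2$, and characters of degree $q^2+1$ induced from linear characters of a point stabilizer. In particular, they have absolute value at most $2$ on nontrivial elements.

Let $\mathcal C$ be the set of elements of order $q-1$, and let $\mathcal K=S\setminus\{1\}$. Condition (a) holds as in Case 2. Fix $s\in\mathcal C$ and $z\in\mathcal K$. The number of pairs $(s_1,s_2)$ of conjugates of $s$ with $s_1^{-1}s_2=z$ is
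$$\frac{|S|}{(q-1)^2}\sum_{\chi\in\mathrm{Irr}(S)}\frac{|\chi(s)|^2\,\overline{\chi(z)}}{\chi(1)}.$$
Since $\sum_{\chi\neq1}|\chi(s)|^2=q-2$, this number is at least
$$\frac{q^2(q^2+1)}{q-1}\left(1-\frac{2(q-2)}{q^2}\right)>q^2(q-1)\geq7q^2.$$
If such a pair does not generate $S$, then it lies in a point stabilizer containing $z$. There are at most two such stabilizers, and each contains $2q^2$ conjugates of $s$. As $s_1$ determines $s_2$, at most $4q^2$ of the pairs fail to generate $S$. So some pair does generate $S$. Writing $s_2=s_1^b$, we have $z=[s_1,b]$ with $b\neq1$, which proves (b).
\end{proof}

The soluble and the insoluble cases are brought together in the last result of this section.

\begin{proposition}\label{chief}
Let $w$ be a multilinear commutator and $V=A/B$ a chief factor of $G$ of $p$-power order. If $w(G)$ does not centralize $V$, then $G$ contains a $p$-pair $(x,y)$ with $y\in A\setminus B$.
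\end{proposition}
\begin{proof}
If $A_p$ is a Sylow $p$-subgroup of $A$, then $A=A_pB$ and $G=BN_G(A_p)$. Replacing $G,A,B$ by $N_G(A_p),A_p,A_p\cap B$, we may assume that $A$ is a $p$-group. Write $w$ in the form \eqref{form}. It is enough to find a $w$-value $x$ of $p'$-order to which Lemma \ref{push} applies. Indeed, in the notation of that lemma, $(g,g^{-1}h)$ will be the required $p$-pair.

Put $D=C_G(V)$ and $H=G/D$. Suppose first that $H$ is insoluble. By Proposition \ref{insoluble} there is a $\delta_\infty$-value $x\notin D$ of $p'$-order. It is a value of $w$ and of every $w_i$, and it fixes no nonzero element of $[V,x]$. So Lemma \ref{push} applies with $c=x$.

Now let $H$ be soluble. We have $w(H)\neq1$, and $O_p(H)=1$ because $V$ is a faithful irreducible module for $H$. Choose $u$ as in Lemma \ref{abelian}. Then $U=u(H)$ is a nontrivial abelian normal $p'$-subg�roup of $H$. Let $M$ be a minimal supplement to $D$ in $G$. Since $M\cap D\leq\Phi(M)$, the group $M$ is soluble and $u(M)$ is nilpotent. Let $Q$ be the Hall $p'$-subgroup of $u(M)$; it is normal in $M$. By Lemma \ref{primepower} some $u$-value $x$ of $M$ has prime-power order and lies outside $D$. Its image belongs to $U$, so $x\in Q$. Thus $x$ is a $w$-value of $p'$-order acting nontrivially on $V$.

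The $p'$-group $Q\cap D$ is normal in $M$ and centralizes $V$. Hence $A_1=C_A(Q\cap D)$ is normalized by $M$, and $A_1B=A$. We check the hypothesis of Lemma \ref{push} in the group $A_1M$, for the factor $A_1/(A_1\cap B)\cong V$.

Fix $i\leq m$. We claim that $C_H(U)$ contains a nontrivial $w_i$-value of $H$. This is clear if $U$ contains one. If it does not, Lemma \ref{marginal} shows that $w_i(H)$ centralizes $U$, and the claim follows since $w_i(H)\geq w(H)\neq1$. The $w_i$-values lying in $C_H(U)$ therefore generate a nontrivial normal subgroup of $H$, and such a subgroup fixes no nonzero element of $V$. So any nonzero $v\in V$ is moved by one of these values, which we lift to a $w_i$-value $c$ of $M$. Then $[x,c]\in Q\cap D$, and so $[x,c]$ centralizes $A_1$, as required.
\end{proof}

\section{Proof of the main results}
We will prove Theorems \ref{T1} and \ref{T2} directly for profinite groups, which establishes Theorem \ref{T3} at the same time. Throughout this section $w$ is a multilinear commutator, subgroups of profinite groups are closed, and homomorphisms are continuous. The following special case of Theorem \ref{T1} is due to Contreras Rojas, Grazian and Monetta \cite{CGM}. We need it only for quasisimple groups.

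\begin{theorem}\label{cgm}
If a finite group $G$ satisfies $P(\gamma_2,p)$, then $G'$ is $p$-nilpotent.
\end{theorem}

The passage from $w$ to $\gamma_2$ is provided by a simple remark.

\begin{lemma}\label{quasi}
In a finite quasisimple group $L$ every commutator is a $w$-value.
\end{lemma}
\begin{proof}
We may assume that $w=[w_1,w_2]$. By \cite{LOST}, every coset of $Z(L)$ contains both a $w_1$-value and a $w_2$-value. It remains to note that $[a,b]$ depends only on the cosets $aZ(L)$ and $bZ(L)$.
\end{proof}

\begin{proposition}\label{nopairs}
Let $G$ be a profinite group containing no $p$-pairs.
\begin{itemize}
\item[(i)] In every finite quotient $\overline G$ of $G$, the subgroup $w(\overline G)$ centralizes all chief factors of $p$-power order.
\item[(ii)] Let $S$ be a nonabelian finite simple group, and let $L\leq G$ be a subgroup which maps onto $S$, with kernel $N$, while no proper subgroup of $L$ is mapped onto $S$. Then $N$ is pronilpotent, all finite quotients of $L$ are perfect, and $O_p(N)\leq Z(L)$.
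\end{itemize}
\end{proposition}
\begin{proof}
(i) Suppose that $B<A$ are open normal subgroups of $G$ such that $A/B$ is a chief factor of $p$-power order not centralized by $w(G)$. For an open normal subgroup $K$ of $G$ contained in $B$, let $X_K$ be the set of those $(x,y)\in G\times(G\setminus B)$ whose image in $G/K$ is a $p$-pair. This set is closed, and it is nonempty by Proposition \ref{chief}. Moreover $X_{K_1}\subseteq X_K$ if $K_1\leq K$. By compactness some $(x,y)$ lies in every $X_K$. Since $G_w$ and the conjugacy classes of $G$ are closed, $(x,y)$ is a $p$-pair in $G$, a contradiction.

(ii) By minimality $N\leq\Phi(L)$, so $N$ is pronilpotent \cite[Section 2.8]{RZ}. For the same reason $L'$ is dense in $L$. Hence every finite quotient $\overline L$ is perfect, and $w(\overline L)=\overline L$. Applying (i) to $L$, we see that $\overline L$ centralizes its chief factors of $p$-power order. So all $p'$-elements of $\overline L$ centralize $O_p(\overline L)$. These elements generate the perfect group $\overline L$, whence $O_p(\overline L)\leq Z(\overline L)$. The claim follows.
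\end{proof}

If a subgroup of $G$ maps onto $S$, then by compactness and Zorn's lemma it contains a subgroup $L$ as in (ii). We also recall that a normal subgroup of a finite $p$-soluble group is $p$-nilpotent if it centralizes all chief factors of $p$-power order \cite[VI.5.4]{huppert}.

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $w(G)$ is $p$-nilpotent, with normal $p$-com\-ple\-ment $K$. If $x,y$ are as in the definition of $P(w,p)$, then $x\in K$ and $y\notin K$. So $xy\notin K$, and $p$ divides $|xy|$.

Conversely, let $G$ satisfy $P(w,p)$. Then $G$ has no $p$-pairs. In view of Proposition \ref{nopairs}(i), it suffices to show that all finite quotients of $G$ are $p$-soluble. Assume that one of them has a nonabelian composition factor $S$ of order divisible by $p$, and take $L$ and $N$ as in Proposition \ref{nopairs}(ii). The group $E=L/O_{p'}(N)$ is a central extension of $S$ with dense derived subgroup. By Schur's theorem $E'$ is finite, so $E$ is a finite quasisimple group.

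The property $P(w,p)$ is inherited by subgroups. It also passes to the quotient by a normal pro-$p'$ subgroup, since $w$-values lift and the $p$-parts of orders are unchanged. Thus $E$ satisfies $P(w,p)$, and by Lemma \ref{quasi} it satisfies $P(\gamma_2,p)$. Theorem \ref{cgm} shows that $E=E'$ is $p$-nilpotent. This is impossible, because $p$ divides $|S|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $w(G)$ is pronilpotent, then its elements of coprime orders commute, and the condition on orders holds. On the other hand, a $p$-pair $(x,y)$ violates this condition, since $|xy|=|x|$. So it remains to prove that if $G$ has no $p$-pairs for any prime $p$, then $w(G)$ is pronilpotent. By Proposition \ref{nopairs}(i) this will follow once we know that all finite quotients of $G$ are soluble.

Assume the contrary. Then a subgroup of $G$ maps onto a minimal simple group $S$. Take $L$ and $N$ as in Proposition \ref{nopairs}(ii). The conclusion of that proposition holds for all primes, so $N=Z(L)$, and as above $L$ is a finite quasisimple group. The Schur multipliers of the groups in Thompson's list are $2$-groups \cite{atlas}, and hence so is $Z(L)$.

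Let $p$ be an odd prime dividing $|S|$. Since $L$ is not $p$-nilpotent, Frobenius's normal complement theorem provides a $p'$-element $g\in L$ which normalizes, but does not centralize, a $p$-subgroup $Q$. By \cite{LOST} the coset $gZ(L)$ contains a commutator $x$. This is again a $p'$-element, and it acts on $Q$ in the same way as $g$. Choose $a\in Q$ with $y=[x,a]\neq1$. Then $y\in Q$ and $xy=x^a$, while $x$ and $y$ are $w$-values by Lemma \ref{quasi}. Thus $(x,y)$ is a $p$-pair, and this contradiction finishes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFS} C. Acciarri, G.\,A. Fern\'andez-Alcober, P. Shumyatsky, A focal subgroup theorem for outer commutator words, \textit{J. Group Theory} {\bf 15} (2012), 397--405.
\bibitem{AS} C. Acciarri, P. Shumyatsky, On words that are concise in residually finite groups, \textit{J. Pure Appl. Algebra} {\bf 218} (2014), 130--134; arXiv:1212.0581.
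\bibitem{BMS} R. Bastos, C. Monetta, P. Shumyatsky, A criterion for metanilpotency of a finite group, \textit{J. Group Theory} {\bf 21} (2018), 713--718.
\bibitem{BS} R. Bastos, P. Shumyatsky, A sufficient condition for nilpotency of the commutator subgroup, \textit{Siberian Math. J.} {\bf 57} (2016), 762--763.
\bibitem{BW} B. Baumslag, J. Wiegold, A sufficient condition for nilpotency in a finite group, arXiv:1411.2877.
\bibitem{CGM} Y. Contreras Rojas, V. Grazian, C. Monetta, $p$-nilpotency criteria for some verbal subgroups, \textit{J. Algebra} {\bf 609} (2022), 926--936.
\bibitem{atlas} J.\,H. Conway, R.\,T. Curtis, S.\,P. Norton, R.\,A. Parker, R.\,A. Wilson, \textit{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.
\bibitem{FM} G.\,A. Fern\'andez-Alcober, M. Morigi, Outer commutator words are uniformly concise, \textit{J. London Math. Soc.} {\bf 82} (2010), 581--595.
\bibitem{gor} D. Gorenstein, \textit{Finite Groups}, Harper and Row, New York, 1968.
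\bibitem{GT} R.\,M. Guralnick, P.\,H. Tiep, Lifting in Frattini covers and a characterization of finite solvable groups, \textit{J. Reine Angew. Math.} {\bf 708} (2015), 49--72.
\bibitem{huppert} B. Huppert, \textit{Endliche Gruppen I}, Springer, Berlin, 1967.
\bibitem{kour} E.\,I. Khukhro, V.\,D. Mazurov (eds.), \textit{Unsolved Problems in Group Theory. The Kourovka Notebook}, 21st issue, Sobolev Institute of Mathematics, Novosibirsk, 2026.
\bibitem{KS} E.\,I. Khukhro, P. Shumyatsky, Words and pronilpotent subgroups in profinite groups, \textit{J. Aust. Math. Soc.} {\bf 97} (2014), 343--364; arXiv:1312.2152.
\bibitem{LOST} M.\,W. Liebeck, E.\,A. O'Brien, A. Shalev, P.\,H. Tiep, The Ore conjecture, \textit{J. Eur. Math. Soc.} {\bf 12} (2010), 939--1008.
\bibitem{RZ} L. Ribes, P. Zalesskii, \textit{Profinite Groups}, 2nd edn., Springer, Berlin, 2010.
\bibitem{segal} D. Segal, Closed subgroups of profinite groups, \textit{Proc. London Math. Soc.} (3) {\bf 81} (2000), 29--54.
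\bibitem{SS} J. da Silva Alves, P. Shumyatsky, On nilpotency of higher commutator subgroups of a finite soluble group, \textit{Arch. Math.} {\bf 116} (2021), 1--6.
\bibitem{suzuki} M. Suzuki, On a class of doubly transitive groups, \textit{Ann. of Math.} (2) {\bf 75} (1962), 105--145.
\bibitem{thompson} J.\,G. Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, \textit{Bull. Amer. Math. Soc.} {\bf 74} (1968), 383--437.
\bibitem{TS} R.\,F. Turner-Smith, Marginal subgroup properties for outer commutator words, \textit{Proc. London Math. Soc.} (3) {\bf 14} (1964), 321--341.
\end{thebibliography}
\end{document}
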